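# The standard and Fourier bases of square-free order need not be woven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabrelli, Molter and Negreira, and independently Caragea and Lee, conjectured that every principal minor of the $N\times N$ Fourier matrix is nonzero when $N$ is square-free. Equivalently, the standard basis and the Fourier basis of $\mathbb C^N$ would be woven exactly for square-free $N$. We disprove the conjecture by exhibiting a vanishing principal minor for $N=2310$. We also construct counterexamples with seven prime factors, all arbitrarily large. For $N=82110$ we show that no reordering of the Fourier basis by a permutation polynomial is woven with the standard basis. The proofs need no computer calculation.

## 1. Introduction

Following Bemrose, Casazza, Gröchenig, Lammers and Lynch [1], two frames $\{\varphi_k\}$ and $\{\psi_k\}$ are *woven* if the families
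$$\{\varphi_k\}_{k\notin S}\cup\{\psi_k\}_{k\in S}$$
are frames, with uniform bounds, for all index sets $S$. In finite dimension this means that each of these *weavings* spans the space.

The main sufficient conditions in [1] are perturbative, so they do not decide whether classical systems that are far apart are woven. For Gaussian Gabor frames, a question raised in [1], Faulhuber and Lazzeri [6] recently announced a negative answer. This paper concerns the most basic such pair, the standard basis and the Fourier basis.

Write $\mathbb Z_N=\mathbb Z/N\mathbb Z$, $\omega=e^{-2\pi i/N}$, and
$$F_N=N^{-1/2}(\omega^{jk})_{j,k\in\mathbb Z_N}.$$
For a matrix $U$, let $U[S',S]$ be the submatrix with rows in $S'$ and columns in $S$. Let $\{e_k\}$ be the standard basis and $\psi_k=F_N^*e_k$ the Fourier basis. For $S\subseteq\mathbb Z_N$, the following are equivalent:

- the weaving $\{e_k\}_{k\notin S}\cup\{\psi_k\}_{k\in S}$ does not span $\mathbb C^N$;
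- some $f\ne0$ is supported in $S$ while $F_Nf$ vanishes on $S$;
- the principal minor $\det F_N[S,S]$ is zero.

If $p^2\mid N$ for a prime $p$, this happens for $S=\{0,N/p\}$. If $N$ is prime it never happens, since by Chebotarëv's theorem all minors of $F_N$ are nonzero (see [11]).

The following conjecture was made by Cabrelli, Molter and Negreira [2] in their study of woven bases. Caragea and Lee [3] arrived at it independently from exponential Riesz bases. See also [4, Conjecture 1.2].

**Square-free conjecture.** *If $N$ is square-free, then all principal minors of $F_N$ are nonzero.*

### Previous results

The earlier results all support the conjecture.

- Caragea and Lee [3] proved it for minors of sizes 2 and 3.
- Loukaki [10], Zhou [13], and Emmrich and Kunis [5] proved it for $N=pq$ when one prime is large in terms of the other. The results of [10, 13] also assume a primitive root condition.
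- Caragea, Lee, Malikiosis and Pfander [4] proved it for square-free $N=2p,3p,5p,6p,7p$. They also proved it for $N=p_1\cdots p_k$, with any number of prime factors, provided that $p_{j+1}>(P_j/2)^{P_j\varphi(P_j)/4}$ for all $j<k$, where $P_j=p_1\cdots p_j$.
- Gu, Zhou and Wang [8] verified $N=70$ and $N=143$. Wang and Zhang [12] proved it for $N=10p$ with $p\notin\{2,5,11\}$. The family $N=11p$, apart from six primes, is treated in [14, Appendix K.5].

### New results

**Theorem 1.** *The square-free conjecture is false. For*
$$N=2310=2\cdot3\cdot5\cdot7\cdot11,$$
*the matrix $F_N$ has a singular principal submatrix of size $719$. The same holds for every square-free multiple $N$ of $2310$. For such $N$, some weaving of the standard and Fourier bases spans a subspace of codimension at least $N/2310$.*

The conjecture therefore fails for a positive proportion of all square-free integers. The index set is given explicitly in Section 3.

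One might try to save the conjecture by excluding finitely many small primes. This is impossible.

**Theorem 2.** *For every $y$ there are seven distinct primes, all larger than $y$, such that the Fourier matrix of their product has a vanishing principal minor. In particular, there are infinitely many pairwise coprime counterexamples.*

One might instead reorder the Fourier basis, as in [2] and [4, Question 1.6]. A polynomial with integer coefficients that permutes $\mathbb Z_N$ also permutes $\mathbb Z_p$ for each prime $p\mid N$. For square-free $N$, every family of permutations of the $\mathbb Z_p$ arises in this way, by interpolation and the Chinese remainder theorem. All of these $\prod_{p\mid N}p!$ reorderings can fail at once.

**Theorem 3.** *Let $N$ be a square-free multiple of $82110=2\cdot3\cdot5\cdot7\cdot17\cdot23$, and let $\pi$ be any permutation of $\mathbb Z_N$ given by a polynomial. Then $\{e_k\}$ and $\{\psi_{\pi(k)}\}$ are not woven. Equivalently, $(\omega^{\pi(j)k})_{j,k}$ has a vanishing principal minor.*

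The method is as follows. For square-free $N$, the matrix $F_N$ is a tensor product of Fourier matrices of prime order. We take one singular vector of a submatrix of each factor and combine these vectors by inclusion–exclusion over a simplicial complex. The result is a null vector of a principal submatrix as soon as one scalar equation holds. Single points and sets of quadratic residues make that equation rational, and we then solve it.

## 2. An obstruction for tensor products

A *complex* on a finite set $I$ is a family $\Delta$ of subsets of $I$ that contains $\emptyset$ and is closed under taking subsets. We do not require all singletons to belong to $\Delta$. Given numbers $(x_i)_{i\in I}$, put
$$x_A=\prod_{i\in A}x_i,\qquad Z_\Delta=\sum_{A\in\Delta}(-1)^{|A|}x_A .$$

**Proposition 4.** *For each $i\in I$, let $U_i$ be a unitary matrix indexed by a finite set $X_i$. Let $E_i,E_i'\subseteq X_i$ and $B_i=U_i[E_i',E_i]$, and suppose that $1-x_i$ is a nonzero eigenvalue of $B_i^*B_i$. For $z\in\prod_iX_i$ put*
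$$T(z)=\{i:z_i\notin E_i\},\qquad T'(z)=\{i:z_i\notin E_i'\}.$$
*Let $\Delta$ be a complex on $I$, and define*
$$S=\{z:\emptyset\ne T(z)\in\Delta\},\qquad S'=\{z:\emptyset\ne T'(z)\in\Delta\}.\tag{1}$$
*If $Z_\Delta=0$, then there is a nonzero $f$ supported in $S$ such that $Uf$ vanishes on $S'$, where $U=\bigotimes_iU_i$.*

*Proof.* Let $\alpha_i$ be an eigenvector of $B_i^*B_i$ for the eigenvalue $1-x_i$, extended by zero from $E_i$ to $X_i$. Put
$$\beta_i=U_i^*\big(\mathbf 1_{X_i\setminus E_i'}\,U_i\alpha_i\big)=\alpha_i-U_i^*\big(\mathbf 1_{E_i'}\,U_i\alpha_i\big).$$
On $E_i$, the last expression equals $\alpha_i-B_i^*B_i\alpha_i$. Hence
$$\alpha_i=0\ \text{ off }E_i,\qquad \beta_i=x_i\alpha_i\ \text{ on }E_i.\tag{2}$$
By the definition of $\beta_i$,
$$U_i\beta_i=0\ \text{ on }E_i',\qquad U_i\beta_i=U_i\alpha_i\ \text{ off }E_i'.\tag{3}$$
Define
$$f(z)=\sum_{A\in\Delta}(-1)^{|A|}\prod_{i\in A}\beta_i(z_i)\prod_{i\notin A}\alpha_i(z_i).$$

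*The function $f$ is supported in $S$.* If $T(z)\notin\Delta$, then no $A\in\Delta$ contains $T(z)$. Every summand then has a factor $\alpha_i(z_i)$ with $z_i\notin E_i$, so $f(z)=0$. If $T(z)=\emptyset$, then (2) gives
$$f(z)=Z_\Delta\prod_i\alpha_i(z_i)=0.$$

*The function $Uf$ vanishes on $S'$.* By (3),
$$(Uf)(z)=\Big(\sum_{A\in\Delta,\ A\subseteq T'(z)}(-1)^{|A|}\Big)\prod_i(U_i\alpha_i)(z_i).\tag{4}$$
If $z\in S'$, the sum runs over all subsets of the nonempty set $T'(z)$, so it is zero.

*The function $f$ is nonzero.* On $\prod_iE_i'$, formula (4) gives $Uf=\bigotimes_iB_i\alpha_i$. Each $B_i\alpha_i$ is nonzero because $1-x_i\ne0$. ∎

The vectors $\alpha_i,\beta_i$ come from the classical description of two subspaces by principal angles [9]. When $U_i$ is a Fourier matrix, $B_i^*B_i$ is the usual time- and band-limiting operator.

We now find rational eigenvalues of this operator. For a prime $p$, let $Q_p$ be the set of nonzero squares modulo $p$. We use two kinds of pairs $(E,E')$ of subsets of $\mathbb Z_p$, each with a *weight* $x_p$.

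- In a **point pair**, $E$ and $E'$ are singletons. Its weight is $x_p=1-\dfrac1p$.
- In a **residue pair**, $p\equiv3\pmod4$ and each of $E,E'$ is a translate of $Q_p$ or of $-Q_p$. Its weight is $x_p=\dfrac{3p-1}{4p}$.

**Lemma 5.** *Let $\zeta$ be any primitive $p$-th root of unity and let $U=p^{-1/2}(\zeta^{jk})_{j,k\in\mathbb Z_p}$. If $(E,E')$ is a point pair or a residue pair and $B=U[E',E]$, then $1-x_p$ is a nonzero eigenvalue of $B^*B$.*

*Proof.* For a point pair, $B^*B=1/p$.

Translating $E$ or $E'$ multiplies the rows or columns of $B$ by numbers of modulus one, which does not change the singular values. For a residue pair we may therefore assume $E=\varepsilon Q_p$ and $E'=\varepsilon'Q_p$, with $\varepsilon,\varepsilon'=\pm1$. Since $Q_p$ is a multiplicative group, every row sum and every column sum of $B$ equals $\eta/\sqrt p$, where
$$\eta=\sum_{k\in Q_p}\zeta^{\varepsilon\varepsilon'k}.$$
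The constant vector is thus an eigenvector of $B^*B$, with eigenvalue $|\eta|^2/p$.

Since $-1$ is not a square modulo $p$, we have $\eta+\bar\eta=-1$. Also $1+2\eta$ is a quadratic Gauss sum, so
$$p=|1+2\eta|^2=4|\eta|^2-1.$$
The eigenvalue is therefore $(p+1)/(4p)=1-x_p$. ∎

Let $N$ be square-free, and identify $z\in\mathbb Z_N$ with its residues $(z_p)_{p\mid N}$. Choose $c_p$ with $c_p\equiv1\pmod p$ and $c_p\equiv0\pmod{N/p}$. Then $\zeta_p=\omega^{c_p}$ is a primitive $p$-th root of unity, and $\omega^{zz'}=\prod_p\zeta_p^{z_pz_p'}$. With the same identification on rows and columns, we get
$$F_N=\bigotimes_{p\mid N}U_p,\qquad U_p=p^{-1/2}(\zeta_p^{jk})_{j,k\in\mathbb Z_p}.\tag{5}$$
Proposition 4 and Lemma 5 now give the criterion used in the rest of the paper.

**Corollary 6.** *Let $N$ be square-free. For each prime $p\mid N$, choose a point pair or a residue pair $(E_p,E_p')$, with weight $x_p$. Suppose that a complex $\Delta$ on the prime divisors of $N$ satisfies $Z_\Delta=0$. Then $F_N[S',S]$ has a nonzero null vector, where $S,S'$ are given by (1). If $E_p=E_p'$ for all $p$, this is a singular principal submatrix.*

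## 3. Proof of Theorem 1

Let $N=2310$. Take $E_p'=E_p$, where
$$E_2=E_3=E_5=\{0\},\qquad E_7=Q_7=\{1,2,4\},\qquad E_{11}=Q_{11}=\{1,3,4,5,9\}.$$
The weights are
$$x_2=\tfrac12,\qquad x_3=\tfrac23,\qquad x_5=\tfrac45,\qquad x_7=\tfrac57,\qquad x_{11}=\tfrac8{11}.$$
Let $\Delta$ consist of all subsets of the four sets
$$\{2,3,11\},\qquad\{2,5,7\},\qquad\{2,7,11\},\qquad\{5,7,11\}.\tag{6}$$
Thus $S$ consists of those $z\in\mathbb Z_{2310}$ for which
$$T(z)=\{p\in\{2,3,5,7,11\}: z\bmod p\notin E_p\}$$
is nonempty and contained in one of the sets (6).

The table lists all nonempty $A\in\Delta$. Its last column counts the $z$ with $T(z)=A$, of which there are $\prod_{p\in A}(p-|E_p|)\prod_{p\notin A}|E_p|$.

| $A$ | $x_A$ | $2310\,x_A$ | count |
|---|---|---|---|
| $\{2\}$ | $1/2$ | 1155 | 15 |
| $\{3\}$ | $2/3$ | 1540 | 30 |
| $\{5\}$ | $4/5$ | 1848 | 60 |
| $\{7\}$ | $5/7$ | 1650 | 20 |
| $\{11\}$ | $8/11$ | 1680 | 18 |
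| **total, size 1** | | **7873** | **143** |
| $\{2,3\}$ | $1/3$ | 770 | 30 |
| $\{2,5\}$ | $2/5$ | 924 | 60 |
| $\{2,7\}$ | $5/14$ | 825 | 20 |
| $\{2,11\}$ | $4/11$ | 840 | 18 |
| $\{3,11\}$ | $16/33$ | 1120 | 36 |
| $\{5,7\}$ | $4/7$ | 1320 | 80 |
| $\{5,11\}$ | $32/55$ | 1344 | 72 |
| $\{7,11\}$ | $40/77$ | 1200 | 24 |
| **total, size 2** | | **8343** | **340** |
| $\{2,3,11\}$ | $8/33$ | 560 | 36 |
| $\{2,5,7\}$ | $2/7$ | 660 | 80 |
| $\{2,7,11\}$ | $20/77$ | 600 | 24 |
| $\{5,7,11\}$ | $32/77$ | 960 | 96 |
| **total, size 3** | | **2780** | **236** |

Therefore
$$2310\,Z_\Delta=2310-7873+8343-2780=0.$$
By Corollary 6, $F_{2310}[S,S]$ is singular. Its size is $143+340+236=719$.

Now let $N=2310m$ be square-free. By (5), $F_N=V\otimes W$, where $V=\bigotimes_{p\mid2310}U_p$ and $W$ has order $m$. Lemma 5 holds for all primitive roots of unity, so the same argument shows that $V[S,S]$ is singular.

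The index set $S\times\{0\}$ then gives a singular principal submatrix of $F_N$ of size 719. The index set $S\times\mathbb Z_m$ gives $V[S,S]\otimes W$, whose kernel has dimension at least $m$. That kernel is the orthogonal complement of the span of the corresponding weaving. ∎

**Remark (why residue pairs are needed).** Point pairs alone never give $Z_\Delta=0$, because $1-1/p$ has an even numerator for every odd $p$. The sum $Z_\Delta$ then has a unique term of least 2-adic valuation. This term is $-1/2$ if $\{2\}\in\Delta$, and $1$ otherwise. A residue pair with $p\equiv7\pmod8$ has a weight with odd numerator and denominator, which removes the obstruction.

**Remark (exponential bases).** With $N=2310$ and $S\subseteq\{0,\dots,N-1\}$ as above, the system $\{e^{2\pi i\lambda t}:\lambda\in S+N\mathbb Z\}$ is incomplete in $L^2\big(\bigcup_{k\in S}[\frac kN,\frac{k+1}N)\big)$. Indeed, let $f$ be a null vector of $F_N[S,S]$. The step function with value $f(k)$ on the $k$-th interval has $\lambda$-th Fourier coefficient a multiple of $(F_Nf)(\lambda\bmod N)$. It is therefore orthogonal to the whole system.

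## 4. Reduction to linear equations, and proof of Theorem 3

For suitable complexes, the equation $Z_\Delta=0$ is linear in several of the primes. A *minimal non-face* of a complex $L$ on $I$ is a set $A\subseteq I$ that is not in $L$, although all its proper subsets are.

**Lemma 7.** *Let $L$ be a complex on a finite set $I$ of primes, with weights $x_p$. Let $A_1,\dots,A_k$ be distinct minimal non-faces of $L$. Let $J=\{q_1,\dots,q_k\}$ consist of $k$ primes outside $I$, with weights $1-1/q_j$. Then there is a complex $\Delta$ on $I\cup J$ such that*
$$q_1\cdots q_k\,Z_\Delta=Z_L+\sum_{j=1}^k(-1)^{|A_j|}x_{A_j}\,q_j.$$

*Proof.* Take the disjoint union
$$\Delta=\{A\cup C:A\in L,\ C\subseteq J\}\ \cup\ \bigcup_{j=1}^k\{A_j\cup C:C\subseteq J\setminus\{q_j\}\}.$$
It is a complex because the proper subsets of each $A_j$ belong to $L$. The formula follows from the identity
$$\sum_{C\subseteq J'}(-1)^{|C|}x_C=\prod_{q\in J'}\frac1q\qquad(J'\subseteq J).\qquad∎$$

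Every permutation maps singletons to singletons. To prove Theorem 3, we therefore use point pairs at every prime except 7, where the following lemma applies. It is a case of Cayley's observation that no three Steiner triple systems on seven points are pairwise disjoint. We give a direct proof.

**Lemma 8.** *For every permutation $\sigma$ of $\mathbb Z_7$, there is a translate $E$ of $Q_7$ such that $(E,\sigma(E))$ is a residue pair.*

*Proof.* The 35 three-element subsets of $\mathbb Z_7$ are the 14 translates of $\pm Q_7$ and the 21 progressions $\{s-d,s,s+d\}$ with $d\in\{1,2,4\}$. The seven translates of $Q_7$ contain each two-element set exactly once. So do their images under $\sigma$.

Suppose that all seven images are progressions, and that $k_d$ of them have step $d$. A progression with step $d$ contains two pairs with difference $\pm d$ and one with difference $\pm2d$. Counting the pairs with differences $\pm1$, $\pm2$ and $\pm4$ gives
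$$2k_1+k_4=2k_2+k_1=2k_4+k_2=7.$$
The only solution is $k_1=k_2=k_4=7/3$, a contradiction. ∎

**Proof of Theorem 3.** Let $\pi_p$ be the permutation of $\mathbb Z_p$ induced by $\pi$. Choose $E_7$ by Lemma 8 with $\sigma=\pi_7$, and put $E_p=\{0\}$ for the other primes $p\mid N$. Set $E_p'=\pi_p(E_p)$ for all $p$. Then $x_7=5/7$, and $x_p=1-1/p$ for $p\neq7$.

Let $L$ be the complex consisting of $\emptyset$, the singletons $\{2\},\{3\},\{5\},\{7\}$, and the pairs
$$\{2,3\},\quad\{2,5\},\quad\{3,5\},\quad\{3,7\}.$$
Then
$$210\,Z_L=210-(105+140+168+150)+(70+84+112+100)=13.$$
The sets $A_1=\{2,7\}$ and $A_2=\{2,3,5\}$ are minimal non-faces, with $210\,x_{A_1}=75$ and $210\,x_{A_2}=56$. Since
$$13+75\cdot17-56\cdot23=0,$$
Lemma 7 with $q_1=17$ and $q_2=23$ gives a complex $\Delta$ with $Z_\Delta=0$.

Regard $\Delta$ as a complex on all prime divisors of $N$. We have $T'(\pi(z))=T(z)$, so $S'=\pi(S)$ in (1). By Corollary 6, $F_N[\pi(S),S]$ is singular. Up to a scalar factor, it is the principal submatrix of $(\omega^{\pi(j)k})$ indexed by $S$. ∎

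**An explicit odd counterexample.** Give $3,5,7,11$ the weights used in Section 3. Let $L$ consist of $\emptyset$, the four singletons, and $\{3,5\},\{3,11\},\{5,11\},\{7,11\}$. Then
$$1155\,Z_L=1155-3359+2448=244.$$
The minimal non-faces $\{5,7\}$ and $\{3,5,11\}$ have $1155\,x_A=660$ and $448$, respectively. Since
$$244+660\cdot151-448\cdot223=0,$$
the conjecture also fails for $N=3\cdot5\cdot7\cdot11\cdot151\cdot223$.

## 5. Proof of Theorem 2

We use the following form of the three primes theorem. It belongs to the classical Hardy–Littlewood–Vinogradov theory, and a convenient reference is Green and Tao [7].

**Three primes theorem.** *Let $C_1,C_2,C_3$ be positive integers with $\gcd(C_1,C_2,C_3)=1$, and let $C_0\in\mathbb Z$. Suppose that, for every prime $\ell$, the equation*
$$C_0+C_1q_1+C_2q_2-C_3q_3=0\tag{7}$$
*has a solution modulo $\ell$ with all $q_j\not\equiv0$. Then, for large $H$, it has $\gg H^2/(\log H)^3$ solutions in primes $q_1,q_2,q_3\le H$.*

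This is a special case of [7, Corollary 1.7]. The integer solutions of (7) are parametrized by three affine forms in two variables, with pairwise non-proportional linear parts. The gcd condition lets every solution modulo $\ell$ lift to an integer solution, so all local factors are positive. Their product is positive by [7, Lemma 1.3]. The mixed signs in (7) make the archimedean factor $\gg H^2$.

**Step 1: four auxiliary primes.** Choose a prime $a_1>y$ with $a_1\equiv7\pmod8$. For $j=2,3,4$ in turn, put $M_j=a_1\cdots a_{j-1}$ and use Dirichlet's theorem to choose a prime
$$a_j\equiv-1\pmod{8\cdot M_j!}.$$
At each $a_j$ use the residue pair $(Q_{a_j},Q_{a_j})$. We label these primes and their weights by $j=1,\dots,4$. Thus
$$x_j=\frac{n_j}{a_j},\qquad n_j=\frac{3a_j-1}{4},$$
where $n_j$ is an odd integer with $0<n_j<a_j$.

For $j\ge2$ we have $a_j\equiv n_j\equiv-1\pmod{M_j!}$. This has two consequences:

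(a) every prime factor of $a_jn_j$ exceeds $M_j$;

(b) $x_j\equiv1\pmod\ell$ for every prime $\ell\le M_j$.

By (a), and because $n_j<a_j$, the eight numbers $a_1,\dots,a_4,n_1,\dots,n_4$ are pairwise coprime.

**Step 2: the equation.** Let $L$ consist of $\emptyset$, the four singletons, and
$$\{1,2\},\quad\{1,3\},\quad\{1,4\},\quad\{2,3\}.$$
Then
$$Z_L=(1-x_1)(1-x_2-x_3-x_4)+x_2x_3.\tag{8}$$
The minimal non-faces of $L$ are $\{2,4\}$, $\{3,4\}$ and $\{1,2,3\}$. By Lemma 7 and Corollary 6, it suffices to find distinct primes $q_1,q_2,q_3>a_4$ with
$$Z_L+x_2x_4\,q_1+x_3x_4\,q_2-x_1x_2x_3\,q_3=0.$$
Multiplying by $a_1a_2a_3a_4$ gives (7), with the integer coefficients
$$C_0=a_1a_2a_3a_4Z_L,\qquad C_1=a_1n_2a_3n_4,\qquad C_2=a_1a_2n_3n_4,\qquad C_3=n_1n_2n_3a_4.$$
By pairwise coprimality, $\gcd(C_1,C_2,C_3)=1$.

**Step 3: local solvability.** Modulo 2, all $x_j$ are $1$, so $Z_L\equiv1$ by (8). All four coefficients are therefore odd, and $q_1\equiv q_2\equiv q_3\equiv1$ is a solution.

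Next let $\ell$ be an odd prime dividing at most one of $C_1,C_2,C_3$. Then two of the variables have invertible coefficients. Set the third variable equal to $1$. Every residue modulo $\ell$ is a sum of two nonzero residues, so (7) has a solution in nonzero residues.

It remains to treat the primes $\ell$ that divide exactly two of $C_1,C_2,C_3$. For these it suffices to show that $\ell\nmid C_0$. They are $a_1$ and the prime divisors of $n_2$, $n_3$ and $n_4$. In the last three cases $\ell\nmid a_1a_2a_3a_4$, so we need only show $Z_L\not\equiv0\pmod\ell$.

- If $\ell=a_1$, then $x_2\equiv x_3\equiv x_4\equiv1$ by (b). Hence $a_1Z_L\equiv2n_1$, and $C_0\equiv2n_1a_2a_3a_4\not\equiv0$.

- If $\ell\mid n_2$, then $x_2\equiv0$ and $x_3\equiv x_4\equiv1$. Hence $Z_L\equiv-(a_1-n_1)/a_1$. This is nonzero because $\ell>a_1$ by (a).

- If $\ell\mid n_3$, then $x_3\equiv0$ and $x_4\equiv1$. Hence $Z_L\equiv-(a_1-n_1)n_2/(a_1a_2)$. This is nonzero because $\ell>a_1a_2$ by (a).

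- If $\ell\mid n_4$, then $x_4\equiv0$, and (8) gives
$$Z_L\equiv(1-x_1)(1-x_2)(1-x_3)+x_1x_2x_3.$$
As a rational number, the right side lies strictly between $0$ and $1$. It therefore equals $k/M_4$ for an integer $k$ with $0<k<M_4$. Since $\ell>M_4$ by (a), it is nonzero modulo $\ell$.

**Step 4: conclusion.** By the three primes theorem, (7) has $\gg H^2/(\log H)^3$ solutions in primes up to $H$. Any two of the variables determine the third. Hence only $O(H)$ of these solutions have two equal coordinates or a coordinate at most $a_4$.

For large $H$ there is therefore a solution in distinct primes $q_1,q_2,q_3>a_4$. The Fourier matrix of order
$$N=a_1a_2a_3a_4\,q_1q_2q_3$$
has a vanishing principal minor, and all seven prime factors of $N$ exceed $y$. ∎

## 6. What remains open

We do not know whether 2310 is the smallest square-free counterexample, or whether there is one with two, three or four prime factors. Theorem 3 covers polynomial reorderings only. Whether every square-free order admits some woven reordering of the Fourier basis remains open; see [4, Questions 1.6 and 1.7].
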